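\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1}\ }

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newenvironment{proof}
{\begin{trivlist}\item[]{\sc Proof:}}{\hfill$\Box$\end{trivlist}}
\newenvironment{remark}
{\begin{trivlist}\item[]{\it Remark.}}{\end{trivlist}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Rig}{\mathrm{Rig}}
\newcommand{\List}{\mathsf{List}}
\newcommand{\fold}{\mathsf{fold}}
\newcommand{\unfold}{\mathsf{unfold}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\eff}{\partial}

\begin{document}

\title{Undecidability of Type Isomorphism\\
       for Typed Lambda Calculus with Recursive Datatypes}
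\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We settle the decision problem for isomorphism of recursive datatypes, where
coercions are lambda terms that may fold, unfold, and match on constructors.
In the first part, Kripke logical relations are used to show that two types
built from sums, products, and datatypes are isomorphic exactly when they have
a common unfolding.  In the second part, this relation is proved undecidable.
It is $\Sigma^0_1$-complete over a fixed family of closed inhabited datatypes,
and also over four fixed list types with base types.  As a consequence, the
equational theory of commutative semirings with an operation satisfying
$x^*=1+x\,x^*$ is undecidable.  For one recursive datatype with any number of
base types we give a decision procedure, which extends a theorem of Fiore.
\end{abstract}

\section*{\Large Introduction}

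A typed lambda calculus comes with two decision problems: equality of terms
and isomorphism of types.  Normalisation by evaluation~\cite{BS} solves the
first for the simply typed calculus, and Fiore~\cite{FioreNBE} derived it from
an analysis of definability by Kripke logical relations.  Relations of the
same kind gave the normal forms with which the second problem was studied in
the presence of sums~\cite{FioreSimpson,FDB}.  The present work takes up the
second problem for the datatypes of functional programming.

Isomorphisms between datatypes have an arithmetic of their own.
Blass~\cite{Blass} showed that the equation $T=1+T^2$ of binary trees yields a
bijection $T^7\cong T$ that inspects its argument only to a bounded depth, and
that there is no such bijection $T^2\cong T$.  Gates~\cite{Gates} and Fiore
and Leinster~\cite{FioreLeinster} developed this into a theory of one
polynomial equation.  Fiore~\cite{FioreIso} then used Gr\"obner bases to decide
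isomorphism of sums and products over one inhabited recursive type.  Programs,
however, use several datatypes, and these are parametrised by base types.  To
our knowledge, decidability in this general case has remained open.

\paragraph{Outline.}
As in the work just cited, recursive types will be \emph{generic}.  This means
that a datatype $x=p_x$ comes with mutually inverse folding and unfolding
operations, but with no recursor.  We consider two problems.
\begin{enumerate}
\item[I.] \emph{Characterisation problem}: To describe, without reference to
  terms, when two types built from sums, products, and datatypes are
  isomorphic in the typed lambda calculus.
\item[II.] \emph{Decision problem}: To determine whether this relation is
  decidable.
\end{enumerate}
Part~I shows that two such types are isomorphic if and only if they unfold to
the same polynomial (Theorem~\ref{Characterisation}).  Part~II answers the
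second problem in the negative, and shows that several recursive types are
needed for this.
\begin{enumerate}
\item[(1)] Isomorphism is $\Sigma^0_1$-complete over a fixed finite family of
  inhabited datatypes, with no base types and no mutual recursion
  (Theorem~\ref{Closed}).
\item[(2)] With base types, it is $\Sigma^0_1$-complete over four fixed list
  types (Theorem~\ref{Lists}).
\item[(3)] It is decidable over one recursive datatype and any number of base
  types (Theorem~\ref{One}).
\end{enumerate}

Section~I.1 sets up the calculus and a set-theoretic model of it.  Section~I.2
proves a definability lemma for this model and deduces the characterisation.
Section~II.1 introduces the two tools of the reduction, absorption and parity.
They are applied in Section~II.2.  Section~II.3 gives the decision procedure.

\paragraph{Related work.}
Isomorphism is decidable for products and function types~\cite{Soloviev,BDL}.
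With sums added it is not finitely axiomatisable~\cite{FDB}; see
also~\cite{Ilik}.

Part~I follows known lines.  The passage from bounded-depth bijections to
semiring equations is due to Blass~\cite{Blass} and Gates~\cite{Gates} in the
case of one equation.  The logical relation is an instance of those of Jung and
Tiuryn~\cite{JungTiuryn} and Fiore and Simpson~\cite{FioreSimpson}.  We give
full proofs because we need several sorts and higher-order terms.  The main
contribution is Part~II.

Arbitrary presentations of commutative semirings can simulate counter
machines, by the branching method of Lincoln, Mitchell, Scedrov, and
Shankar~\cite{LMSS}.  That method needs relations with a product on the left,
which let a state act on a counter.  A datatype equation has a single variable
on the left, and each variable has only one equation.  We recover the missing
interaction from \emph{absorption}, $A+w\cong A$, a phenomenon exploited by
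Schanuel~\cite{Schanuel} and by Fiore and Leinster~\cite{FioreLeinster}.  The
representation of configurations by monomials, and of steps by binomials, is
as in Mayr and Meyer~\cite{MayrMeyer}.  The decision procedure uses a theorem
of Esparza~\cite{Esparza} on communication-free Petri nets.

\section*{\Large Part~I}

\subsection*{I.1\quad Typed lambda calculus with datatypes}

\paragraph{Syntax.}
A \emph{signature} $\Sigma$ has a finite set $S$ of sorts, each either
\emph{base} or \emph{recursive}.  Every recursive sort $x$ has finitely many
constructors, \emph{at least two}, and each constructor has a finite list of
argument sorts.  Multiplying the argument sorts of each constructor and adding
the results gives a polynomial $p_x\in\N[S]$.  We present signatures by the
equations $x=p_x$.  For instance, $\List(\sigma)$ denotes a recursive sort $L$
with equation $L=1+\sigma L$, for a nonzero polynomial $\sigma$.

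The types over $\Sigma$ are
\[
\tau \ ::=\ x \mid 0 \mid 1 \mid \tau_1+\tau_2 \mid \tau_1\times\tau_2
            \mid \tau_1\Rightarrow\tau_2
\qquad (x\in S).
\]
The terms are those of the typed lambda calculus with finite sums and
products, together with constants $\fold_x:p_x\Rightarrow x$ and
$\unfold_x:x\Rightarrow p_x$ for each recursive sort.  Equality is generated
by the $\beta\eta$-laws of bicartesian closed categories and by the equations
making $\fold_x$ and $\unfold_x$ mutually inverse.  We write $\tau\cong\tau'$
when there are mutually inverse closed terms between $\tau$ and $\tau'$.

\paragraph{Polynomials.}
Isomorphism classes of types form a commutative semiring.  A type without
$\Rightarrow$ can therefore be expanded into an isomorphic polynomial in
$\N[S]$, and we regard polynomials as types.

An \emph{unfolding step} is a rewrite
\[
w+x\,m \ \longrightarrow\ w+p_x\,m
\]
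where $w\in\N[S]$, $m$ is a monomial, and $x$ is a recursive sort.  An
\emph{unfolding} of $u$ is a polynomial reached from $u$ in zero or more steps.
We write $\Rig(\Sigma)$ for the quotient of the semiring $\N[S]$ by the
equations $x=p_x$, and $u\sim v$ for equality in it.

\paragraph{Semantics.}
Interpret each base sort as a two-element set.  Interpret each recursive sort
as the set of finite and infinite well-sorted trees built from constructors and
elements of base sorts.  The constructors give bijections
$\sem{p_x}\cong\sem{x}$, so we obtain a model $\sem{-}$ of the calculus in
sets.  Every sort has at least two elements.

\subsection*{I.2\quad From definability to unfolding}

\paragraph{Covers.}
A \emph{context} $\Gamma$ will be a finite list of distinct sorted variables.
It determines a monomial $|\Gamma|$ and a nonempty set $\sem\Gamma$.
\emph{Constructor terms} are built from variables and constructors.  A
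\emph{substitution} $\rho:\Delta\to\Gamma$ assigns to each variable of $\Gamma$
a constructor term of the same sort over $\Delta$.  It denotes a function
$\sem\rho:\sem\Delta\to\sem\Gamma$.

\begin{lemma}\label{Faithful}
If $\sem\rho=\sem{\rho'}$ for $\rho,\rho':\Delta\to\Gamma$, then $\rho=\rho'$.
\end{lemma}
\begin{proof}
Argue by induction on terms.  Distinct variables denote distinct functions,
since each sort has two elements.  A variable differs from a term headed by a
constructor, since it also takes values headed by another constructor.
Finally, constructors are injective and have disjoint images.
\end{proof}

A substitution $\Delta\to\Gamma$ is a \emph{pattern} if each variable of
$\Delta$ occurs in it exactly once.  Patterns are taken up to renaming and
reordering of $\Delta$.  They are closed under composition and denote
injections.  To \emph{split} a variable $z$ of recursive sort in a pattern is
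to replace the pattern by its instances under $z:=c(z_1,\ldots,z_r)$, one for
each constructor $c$ of that sort, with fresh variables $z_i$.

A \emph{cover} of $\Gamma$ is a family of patterns $\rho_i:\Delta_i\to\Gamma$
obtained from the identity by finitely many splittings.  The images of the
$\sem{\rho_i}$ partition $\sem\Gamma$, and $\sum_i|\Delta_i|$ is an unfolding
of $|\Gamma|$.

\begin{lemma}\label{Covers}
Let $(\rho_i:\Delta_i\to\Gamma)_i$ be a cover.
\begin{enumerate}
\item (Transitivity) If $(\delta_{ij})_j$ is a cover of $\Delta_i$ for each
  $i$, then $(\rho_i\delta_{ij})_{i,j}$ is a cover of $\Gamma$.
\item (Stability) For every substitution $\sigma:\Theta\to\Gamma$ there is a
  cover $(\delta_l)_l$ of $\Theta$ such that each $\sigma\delta_l$ factors
  through some $\rho_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
For transitivity, perform the splittings in turn.  Stability is by induction on
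the number of splittings.  Suppose that the last one splits $z$ in a pattern
$\rho$, and that the induction hypothesis gives $\sigma\delta_l=\rho\theta$.
If $\theta(z)$ is headed by a constructor, then $\sigma\delta_l$ factors
through one of the new patterns.  Otherwise $\theta(z)$ is a variable, and we
first split that variable in $\delta_l$.
\end{proof}

In particular, any finite number of covers of $\Gamma$ have a common
refinement.

\paragraph{Kripke relations.}
For each type $\tau$ and context $\Gamma$ we define a set $\R_\tau(\Gamma)$ of
functions $f:\sem\Gamma\to\sem\tau$.
\begin{description}
\item[](Sorts) $f\in\R_x(\Gamma)$ if $\Gamma$ has a cover $(\rho_i)_i$ such
  that each $f\circ\sem{\rho_i}$ is denoted by a constructor term.
\item[](Products) $\R_1(\Gamma)$ contains the unique function.  A function is
  in $\R_{\tau_1\times\tau_2}(\Gamma)$ if its components are in
  $\R_{\tau_1}(\Gamma)$ and $\R_{\tau_2}(\Gamma)$.
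\item[](Sums) $\R_0(\Gamma)$ is empty.  We put $f\in\R_{\tau_1+\tau_2}(\Gamma)$
  if $\Gamma$ has a cover $(\rho_i:\Delta_i\to\Gamma)_i$ such that each
  $f\circ\sem{\rho_i}$ has the form $\iota_k\circ g$ with $k\in\{1,2\}$ and
  $g\in\R_{\tau_k}(\Delta_i)$.
\item[](Exponentials) $f\in\R_{\tau\Rightarrow\tau'}(\Gamma)$ if, for all
  $\sigma:\Theta\to\Gamma$ and $a\in\R_\tau(\Theta)$, the pointwise application
  of $f\circ\sem\sigma$ to $a$ is in $\R_{\tau'}(\Theta)$.
\end{description}

\begin{lemma}\label{Sheaf}
Every $\R_\tau$ has the following properties.
\begin{enumerate}
\item (Monotonicity) If $f\in\R_\tau(\Gamma)$ and $\sigma:\Theta\to\Gamma$,
  then $f\circ\sem\sigma\in\R_\tau(\Theta)$.
\item (Locality) If $(\rho_i:\Delta_i\to\Gamma)_i$ is a cover and
  $f\circ\sem{\rho_i}\in\R_\tau(\Delta_i)$ for all $i$, then
  $f\in\R_\tau(\Gamma)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By induction on $\tau$.  For sorts and binary sums, monotonicity follows from
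stability and locality from transitivity.  Products are treated componentwise,
and the case of $0$ is vacuous.  For exponentials, monotonicity is immediate.
For locality, take $\sigma:\Theta\to\Gamma$ and $a\in\R_\tau(\Theta)$.  Choose
a cover $(\delta_l)_l$ of $\Theta$ with each $\sigma\delta_l$ factoring through
some $\rho_i$.  By the hypothesis on $f$ and monotonicity of $\R_\tau$, the
application of $f\circ\sem{\sigma\delta_l}$ to $a\circ\sem{\delta_l}$ is in
$\R_{\tau'}$.  Now use locality of $\R_{\tau'}$.
\end{proof}

Write a polynomial as $v=\sum_j|\Delta_j|$.  Taking common refinements, we see
that $f\in\R_v(\Gamma)$ if and only if
\begin{equation}\label{Piecewise}
\parbox{0.82\textwidth}{$\Gamma$ has a cover $(\rho_i)_i$ such that each
$f\circ\sem{\rho_i}$ has the form $\iota_j\circ\sem\theta$, for some $j$ and
some substitution $\theta$ into $\Delta_j$.}
\end{equation}

\begin{lemma}\emph{(Fundamental Lemma)}
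If $y_1:\tau_1,\ldots,y_n:\tau_n\vdash t:\tau$ and $a_i\in\R_{\tau_i}(\Gamma)$
for all $i$, then $\sem t\circ\langle a_1,\ldots,a_n\rangle\in\R_\tau(\Gamma)$.
\end{lemma}
\begin{proof}
By induction on $t$.  Variables, tuples, projections, injections, and
applications are immediate, and abstraction uses monotonicity.  The eliminator
of $0$ is vacuous, since $\R_0(\Gamma)$ is empty.  For a case expression, pass
to a cover on each member of which the scrutinee is an injection.  Apply
monotonicity and the induction hypothesis to the selected branch, and conclude
by locality.

By~(\ref{Piecewise}), an argument of $\fold_x$ is given on each member of a
cover by a constructor $c$ and a tuple of terms $\vec s$.  The result is given
there by $c(\vec s)$.  An argument of $\unfold_x$ is given on each member of a
cover by a constructor term.  After splitting this term if it is a variable, it
has the form $c(\vec s)$, and the result is $\iota_c\circ\sem{\vec s}$.
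\end{proof}

\paragraph{Definability.}
For polynomials $u=\sum_i|\Gamma_i|$ and $v$, call a function
$f:\sem u\to\sem v$ \emph{finitary} if its restriction to each summand
$\sem{\Gamma_i}$ satisfies~(\ref{Piecewise}).  The inclusion of
$\sem{\Gamma_i}$ in $\sem u$ belongs to $\R_u(\Gamma_i)$, so the Fundamental
Lemma has the following consequence.

\begin{lemma}\emph{(Definability Lemma)}\label{Definability}
For polynomials $u$ and $v$, every closed term of type $u\Rightarrow v$ denotes
a finitary function.
\end{lemma}

\paragraph{Isomorphism.}
A finitary function may copy or discard parts of its argument.  We now show
that an invertible one only rearranges patterns.

\begin{lemma}\emph{(Matching Lemma)}\label{Matching}
If $f:\sem u\to\sem v$ is a bijection and both $f$ and $f^{-1}$ are finitary,
then $u$ and $v$ have a common unfolding.
\end{lemma}
\begin{proof}
We leave the injections of summands implicit.  Cover the summands of $v$ by
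patterns $\rho$ such that $f^{-1}\circ\sem\rho=\sem{\sigma_\rho}$ for
substitutions $\sigma_\rho$.  Since $f^{-1}\circ\sem\rho$ is injective and each
sort has two elements, every variable in the domain of $\rho$ occurs in
$\sigma_\rho$.

By stability and transitivity, the summands of $u$ can be covered by patterns
$\pi$, with domains $\Theta_\pi$, such that
\[
f\circ\sem\pi=\sem{\rho_\pi\theta_\pi}
\]
for one of the above patterns $\rho_\pi$ and a substitution $\theta_\pi$.
Composing with $f^{-1}$ and using Lemma~\ref{Faithful}, we get
$\pi=\sigma_{\rho_\pi}\theta_\pi$.  Each variable of $\Theta_\pi$ occurs in
$\pi$, and hence in $\theta_\pi$.  It cannot occur twice in $\theta_\pi$, as it
would then occur twice in $\pi$.  So $\theta_\pi$ is a pattern, and so is
$\rho_\pi\theta_\pi$.  Because $f$ is a bijection, the images of the patterns
$\rho_\pi\theta_\pi$ partition $\sem v$.

Let the depth of an occurrence be the number of constructors above it.  Call a
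pattern \emph{$n$-complete} if its constructors have depth less than $n$ and
its variables of recursive sort have depth exactly $n$.  The $n$-complete
patterns into a context form a cover of it, obtained by $n$ rounds of
splitting.  Let $v_n$ be the resulting unfolding of $v$.

Choose $n$ greater than the depth of every constructor in the patterns
$\rho_\pi\theta_\pi$, and split the variables of these patterns down to depth
$n$.  This produces a family of $n$-complete patterns whose images partition
$\sem v$.  Distinct $n$-complete patterns have disjoint nonempty images, so
each occurs in the family exactly once.  Hence $\sum_\pi|\Theta_\pi|$, which is
an unfolding of $u$, itself unfolds to $v_n$.
\end{proof}

\begin{theorem}\label{Characterisation}
For polynomials $u$ and $v$ over any signature, the following are equivalent.
\begin{enumerate}
\item $u\cong v$ in the typed lambda calculus.
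\item There is a finitary bijection $\sem u\to\sem v$ with finitary inverse.
\item $u$ and $v$ have a common unfolding.
\item $u\sim v$.
\end{enumerate}
In particular, isomorphism of polynomials is recursively enumerable.
\end{theorem}
\begin{proof}
Lemma~\ref{Definability} gives $(1)\Rightarrow(2)$, and Lemma~\ref{Matching}
gives $(2)\Rightarrow(3)$.  Unfolding steps preserve $\sim$, which gives
$(3)\Rightarrow(4)$.  For $(4)\Rightarrow(1)$, note that the semiring of
isomorphism classes of types satisfies the equations $x=p_x$.
\end{proof}

\begin{remark}
The implication $(1)\Rightarrow(2)$ uses only soundness of the model.  The same
polynomials are thus isomorphic under every stronger equality of terms that the
model validates.
\end{remark}

\section*{\Large Part~II}

\subsection*{II.1\quad Absorption and parity}

We will establish isomorphisms by absorption and refute them by parity.

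\paragraph{Absorption.}
Say that a polynomial $A$ \emph{absorbs} $w$ if $A+w\sim A$, and that $B$ is a
\emph{summand} of $A$ if $A\sim B+B'$ for some $B'$.  Two rules will be used.
\begin{enumerate}
\item[(A1)] If $B$ absorbs $w$ and $PB$ is a summand of $A$, then $A$ absorbs
  $Pw$.
\item[(A2)] If $A$ absorbs $w$ and $w+w'$, then $A$ absorbs $w'$.
\end{enumerate}
For (A1), multiply $B+w\sim B$ by $P$ and add the rest of $A$.  For (A2), we
have $A+w'\sim A+w+w'\sim A$.  Thus absorption allows subtraction, although the
semiring does not.

\paragraph{Parity.}
A function $\varphi$ from monomials to $\Z/2$ will always be extended additively
to polynomials.

\begin{lemma}\emph{(Parity Lemma)}\label{Parity}
Let $H$ be a set of monomials and let $\varphi$ map monomials to $\Z/2$.
Suppose that, whenever $x\,m\in H$ with $x$ recursive, the monomials of
$p_x\,m$ are in $H$ and $\varphi(p_x\,m)=\varphi(x\,m)$.  If all monomials of
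$u$ and $v$ are in $H$ and $u\cong v$, then $\varphi(u)=\varphi(v)$.
\end{lemma}
\begin{proof}
By Theorem~\ref{Characterisation}, $u$ and $v$ have a common unfolding.  Every
step towards it stays within $H$ and preserves $\varphi$.
\end{proof}

It matters that $\varphi$ has to respect the equations only on $H$.  Zero tests
will be implemented by making a relation available at some monomials and not at
others.

\paragraph{Counter machines.}
A two-counter machine has finitely many states, each carrying exactly one of
the instructions in the table below.  Minsky~\cite[Chapter~14]{Minsky} showed
that these machines are universal.  We may therefore fix one for which the set
of configurations with a terminating run is $\Sigma^0_1$-complete.

Introduce \emph{letters} $c_1$, $c_2$, and $e_q$ for each state $q$.  We
identify the configuration with state $q$ and counter values $n_1,n_2$ with the
monomial $e_q\,c_1^{n_1}c_2^{n_2}$.  Each instruction gives one or two
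\emph{rules}.  A rule $t$ consists of a polynomial $g_t$ and a set of letters
$C_t$.
\[
\begin{array}{l|l|l}
\text{instruction at } q & g_t & C_t\\ \hline
\text{increment counter $i$ and go to $q'$} & e_q+c_i\,e_{q'} & \{c_1,c_2\}\\[1mm]
\text{if counter $i$ is zero go to $q'$,} & e_q+e_{q'} & \{c_{3-i}\}\\
\quad\text{otherwise decrement it and go to $q''$} & c_i\,e_q+e_{q''} & \{c_1,c_2\}\\[1mm]
\text{halt} & e_q & \{c_1,c_2\}
\end{array}
\]
Write $C_t^*$ for the set of monomials in the letters of $C_t$.  An
\emph{instance} is a polynomial $g_t\,m$ with $m\in C_t^*$.  The instances are
exactly the configurations in a halting state and the sums $k+k'$ of a
configuration $k$ and its successor $k'$.

For a configuration $k$, let $\chi(k)\in\Z/2$ be $0$ if the run from $k$
terminates and $1$ otherwise.

\begin{lemma}\emph{(Machine Lemma)}\label{Machine}
\begin{enumerate}
\item $\chi(w)=0$ for every instance $w$.
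\item If $A$ absorbs $Pw$ for every instance $w$, then $A$ absorbs $Pk$ for
  every configuration $k$ with a terminating run.
\end{enumerate}
\end{lemma}
\begin{proof}
The machine is deterministic, so a configuration and its successor have the
same value of $\chi$.  This gives the first part.  The second is by induction
on the length of the run.  A configuration in a halting state is an instance.
Otherwise $A$ absorbs $Pk+Pk'$ by hypothesis and $Pk'$ by induction, and (A2)
applies.
\end{proof}

\subsection*{II.2\quad Undecidability}

\paragraph{Closed datatypes.}
Consider the signature with a recursive sort for each letter $\ell$ and two
recursive sorts $B_t$ and $A_t$ for each rule $t$, with equations
\begin{equation}\label{ClosedSig}
\ell=\ell+1+1,
\qquad
B_t=B_t+g_t,
\qquad
A_t=B_t+\sum_{c\in C_t}c\,A_t .
\end{equation}
It has no base sorts and no mutual recursion.  Every sort contains a closed
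constructor term, and no constructor has more than one argument of the sort
being defined.  The sort $B_t$ supplies the relation $g_t$, while $A_t$
determines the counter values at which it is available.  The equation for the
letters makes them inhabited and is trivial modulo~$2$.

\begin{theorem}\label{Closed}
Over the signature~(\ref{ClosedSig}), let $A=\sum_tA_t$.  For every
configuration $k$,
\[
A+k\cong A
\quad\text{if and only if}\quad
\text{the run from $k$ terminates.}
\]
Hence isomorphism of polynomials over this signature is $\Sigma^0_1$-complete.
\end{theorem}
\begin{proof}
Let $m\in C_t^*$.  By induction on the degree of $m$, the monomial $m\,A_t$ is
a summand of $A_t$.  So $m\,B_t$ is a summand of $A$.  As $B_t$ absorbs $g_t$,
rule (A1) shows that $A$ absorbs $g_t\,m$.  By the Machine Lemma, $A+k\sim A$
whenever the run from $k$ terminates.

For the converse, let $H$ consist of all monomials in the letters, together
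with $m\,A_t$ and $m\,B_t$ for all $t$ and all $m\in C_t^*$.  Let $\varphi$ be
$\chi$ on configurations and $0$ on every other monomial.  We check the
hypothesis of the Parity Lemma.
\begin{itemize}
\item Unfolding a letter $\ell$ in $h\in H$ gives $h+2(h/\ell)$.  Here
  $h/\ell\in H$, and $\varphi$ is unchanged.
\item Unfolding $A_t$ in $m\,A_t$ gives $m\,B_t+\sum_{c\in C_t}c\,m\,A_t$.
  All these monomials are in $H$, and $\varphi$ vanishes on them and on
  $m\,A_t$.
\item Unfolding $B_t$ in $m\,B_t$ gives $m\,B_t+g_t\,m$.  The monomials of
  $g_t\,m$ are in $H$, and $\varphi(g_t\,m)=0$ by the Machine Lemma.
\end{itemize}
Therefore $A+k\cong A$ implies $\varphi(A+k)=\varphi(A)$, that is, $\chi(k)=0$.
The upper bound comes from Theorem~\ref{Characterisation}.
\end{proof}

\paragraph{Lists.}
The sorts $B_t$ were designed for the reduction.  We next show that, once base
types are allowed, ordinary lists suffice, and that the number of recursive
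sorts can be kept independent of the machine.

Take as base sorts the letters and a further sort $d_t$ for each rule $t$.  Put
\[
D=\prod_t d_t,
\qquad
D_t=D/d_t,
\qquad
g=\sum_t d_t\,g_t .
\]
The recursive sorts are
\begin{equation}\label{ListSig}
N=\List(1),
\qquad
K_1=\List(2c_1),
\qquad
K_2=\List(2c_2),
\qquad
L=\List(1+g),
\end{equation}
so that $N=1+N$, $K_i=1+2c_iK_i$, and $L=1+L+gL$.  For each rule $t$, define
\[
\Lambda_t=\prod_{c_i\in C_t}K_i,
\qquad
J_t=D_t\Bigl(1+L\sum_{s\neq t}d_s\,g_s\Bigr).
\]
The list $L$ absorbs $1+gL$, in which all the rules are mixed.  Multiplication
by $D_t$ singles out one of them, as the only one whose coefficient becomes $D$:
\begin{equation}\label{Select}
D_t\,(1+gL)\ =\ J_t+DL\,g_t .
\end{equation}
The unwanted part $J_t$ will be absorbed separately, by $N$.

\begin{theorem}\label{Lists}
Over the signature~(\ref{ListSig}), let $A=\sum_t\Lambda_t\,(D_tL+NJ_t)$.  For
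every configuration $k$,
\[
A+DL\,k\cong A
\quad\text{if and only if}\quad
\text{the run from $k$ terminates.}
\]
Hence isomorphism of polynomials over four fixed list types is
$\Sigma^0_1$-complete.
\end{theorem}
\begin{proof}
Every power of $c_i$ is a summand of $K_i$, so every $m\in C_t^*$ is a summand
of $\Lambda_t$.  Thus $mD_tL$ and $mNJ_t$ are summands of $A$.  By (A1)
and~(\ref{Select}), $A$ absorbs $mJ_t+DL\,g_t\,m$.  Since $N$ absorbs $1$, it
also absorbs $mJ_t$.  By (A2), it absorbs $DL\,g_t\,m$.  The Machine Lemma, with
$P=DL$, now shows that $A+DL\,k\sim A$ whenever the run from $k$ terminates.

For the converse, let $n$ be the number of rules.  Call the part of a monomial
in the sorts $d_t$ its \emph{tag}.  Let $H$ consist of the monomials not
divisible by $L$, and of the monomials $h$ of degree one in $L$ that belong to
one of three classes:
\begin{enumerate}
\item[$(\alpha)$] $h=D_tL\,m$ for some $t$, where $m$ is a monomial in those
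  $c_i$ and $K_i$ for which $c_i\in C_t$;
\item[$(\beta)$] the tag of $h$ has degree at least $n$ and is not $D$;
\item[$(\gamma)$] the tag of $h$ is $D$, and $h$ is not divisible by $N$.
\end{enumerate}
All monomials of $A+DL\,k$ are in $H$.  Define
$\varphi(DL\,k\,K_1^iK_2^j)=\chi(k)$ for configurations $k$ and $i,j\geq0$, and
let $\varphi$ vanish on every other monomial.  In particular, on $H$ it
vanishes outside class~$(\gamma)$.

We check the hypothesis of the Parity Lemma.  A monomial without $L$ unfolds to
monomials without $L$, and $\varphi$ vanishes on all of them.  So let $h$ be in
one of the three classes.
\begin{itemize}
\item Unfolding $K_i$ gives $h/K_i+2c_ih$.  Both monomials are in the class of
  $h$, and $\varphi(h/K_i)=\varphi(h)$.
\item Unfolding $N$ is possible only in class~$(\beta)$.  It gives $h/N+h$,
  again in class~$(\beta)$.
\item Unfolding $L$ gives $h/L+h+gh$.  The monomial $h/L$ is in $H$ and has
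  value $0$, so it remains to treat $gh$.

  If $h$ is in class $(\beta)$ or~$(\gamma)$, then all tags in $gh$ have degree
  greater than $n$.  Its monomials are therefore in class~$(\beta)$.

  If $h=D_tL\,m$ is in class~$(\alpha)$, then the monomials of $d_s\,g_s\,h$
  with $s\neq t$ are in class~$(\beta)$.  Those of $d_t\,g_t\,h=DL\,g_t\,m$ are
  in class~$(\gamma)$.  Their values add up to $\chi(g_t\,m')$, where
  $m'\in C_t^*$ is $m$ with the factors $K_i$ removed.  This is $0$ by the
  Machine Lemma.
\end{itemize}
Therefore $A+DL\,k\cong A$ implies $\chi(k)=\varphi(DL\,k)=0$.
\end{proof}

\paragraph{The equational theory of lists.}
Writing $\sigma^*$ for $\List(\sigma)$ turns the unfolding of lists into a
single identity.  By a \emph{list semiring} we mean a commutative semiring with
a unary operation such that $x^*=1+x\,x^*$ for all $x$.

\begin{corollary}
The equational theory of list semirings is $\Sigma^0_1$-complete, already for
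equations without nested stars.
\end{corollary}
\begin{proof}
The theory is finitely axiomatised, and so recursively enumerable.  Let $R$ be
$\Rig(\Sigma)$ for the signature~(\ref{ListSig}).  Translate a polynomial by
treating base sorts as variables and replacing $N$, $K_i$, $L$ by $1^*$,
$(2c_i)^*$, $(1+g)^*$.  By Theorems~\ref{Characterisation} and~\ref{Lists}, it
suffices to show that $u\sim v$ if and only if the translated equation holds in
all list semirings.

Any assignment of the variables in a list semiring induces a homomorphism from
$R$.  This proves one direction.

For the other, consider the homomorphism from $R$ to the Boolean semiring that
sends every sort to $1$.  Only $0$ is sent to $0$, so the nonzero elements of
$R$ are closed under sums and products.  We may therefore extend $R$ to a
commutative semiring $R\cup\{\infty\}$ by setting $w+\infty=\infty$ for all $w$,
$w\cdot\infty=\infty$ for $w\neq0$, and $0\cdot\infty=0$.  The polynomials $0$,
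$1$, $2c_1$, $2c_2$, $1+g$ admit no unfolding steps, so they are distinct in
$R$.  Define their stars to be $1$, $N$, $K_1$, $K_2$, $L$ respectively, and
let every other star be $\infty$.  This is a list semiring.  Assigning each
base sort to itself, the translations of $u$ and $v$ evaluate to $u$ and $v$.
\end{proof}

\subsection*{II.3\quad One recursive datatype}

We now fix a signature with one recursive sort $X=p$ and any number of base
sorts.  This includes, for example, lists or trees with labels of base types.
The reason for decidability is that there is only one equation.  A division of
polynomials then determines the difference between the unfoldings to be
performed on the two sides.

\paragraph{Counting unfoldings.}
Call a monomial \emph{active} if it is divisible by $X$.  For active $m$, write
$m\leadsto m'$ if $m'$ occurs in $p\,m/X$.  Let $f$ be a polynomial in active
monomials, and write $f(m)$ for its coefficients.  Define
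\[
\eff f=(p-X)\,f/X .
\]
For $f$ with coefficients in $\N$, say that $f$ is \emph{realisable from $u$}
if some sequence of unfolding steps from $u$ unfolds each $m$ exactly $f(m)$
times.  The result of such a sequence is $u+\eff f$.

Monomials can be viewed as the places of a Petri net in which each transition
consumes a single token.  Only finitely many places and transitions are
involved in a given $f$.  The characterisation of firing counts in such nets
then reads as follows.

\begin{proposition}\emph{(Esparza~\cite{Esparza})}\label{Criterion}
A polynomial $f$ is realisable from $u$ if and only if
\begin{enumerate}
\item[(a)] all coefficients of $u+\eff f$ are nonnegative, and
\item[(b)] every monomial in $\supp f$ is reached from a monomial of $u$ by a
  $\leadsto$-path, possibly of length zero, that lies within $\supp f$.
\end{enumerate}
\end{proposition}

\paragraph{Decision procedure.}
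We look for $f$ realisable from $u$, and $f'$ realisable from $v$, with
$u+\eff f=v+\eff f'$.  As $p$ has at least two terms, $X-p$ is nonzero.  The
equation says that $f-f'=Xh$, where
\[
h=(u-v)/(X-p).
\]
If this quotient is not in $\Z[S]$, then $u\not\cong v$.  Otherwise write
$Xh=f_0-f_0'$, where $f_0$ and $f_0'$ have nonnegative coefficients and disjoint
supports.  Call a polynomial $k$ in active monomials, with coefficients in $\N$,
a \emph{solution} if $f_0+k$ is realisable from $u$ and $f_0'+k$ is realisable
from $v$.  By Theorem~\ref{Characterisation}, $u\cong v$ if and only if there
is a solution.

The \emph{base degree} of a monomial is its total degree in the base sorts.
Let $B$ and $E$ bound, respectively, the base degrees and the $X$-degrees in
$u$, $v$, and $Xh$.  Let $\delta$ be the $X$-degree of $p$, and put
\[
J=E+(B+1)(\delta+1).
\]

\begin{lemma}\emph{(Bounding Lemma)}\label{Bound}
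If there is a solution, then there is one whose monomials have base degree at
most $B$ and $X$-degree at most $J$.
\end{lemma}
\begin{proof}
Let $U$ be a set of monomials that contains $\supp(Xh)$ and is closed under
$\leadsto$-predecessors.  Steps at monomials outside $U$ neither consume nor
produce monomials of $U$.  Deleting them from both sequences shows that the
restriction of a solution to $U$ is a solution.  Base degree never decreases
along $\leadsto$, so we may assume that the given solution has base degree at
most $B$.

Let $p_0(X)$ be the result of setting all base sorts to $0$ in $p$.  There are
three cases.

\emph{Case 1: $p_0$ has degree at most one.}  A step along $\leadsto$ that
raises the $X$-degree also raises the base degree.  By condition~(b), the
solution has $X$-degree at most $E+B\delta$.

\emph{Case 2: $p_0(0)=0$.}  Total degree never decreases along $\leadsto$.
Restrict the solution to monomials of total degree at most $B+E$.

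\emph{Case 3: $p_0(0)\neq0$ and $p_0$ has degree $e\geq2$.}  For every monomial
$b$ in the base sorts and every $j\geq1$, we have
\begin{equation}\label{UpDown}
X^jb\leadsto X^{j-1}b
\qquad\text{and}\qquad
X^jb\leadsto X^{j+e-1}b .
\end{equation}
So every active monomial is reachable from one of its own successors.
Consequently an unfolding step does not change the set of monomials reachable
from a polynomial.  As a solution exists, $u$ and $v$ reach the same monomials.
Let $W$ be the set of monomials $b$ in the base sorts, of degree at most $B$,
such that $Xb$ is reachable from $u$.  Put
\[
G=\{\,X^jb \mid b\in W,\ 1\leq j\leq J\,\}.
\]
By~(b) and~(\ref{UpDown}), $G$ contains $\supp f_0$ and $\supp f_0'$.  We
construct a solution with support $G$.

Consider the directed graph on $\{1,\ldots,J\}$ with edges $j\to j-1$ and
$j\to j+e-1$, whenever both ends are in range.  Since $J\geq e+1$, it is
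strongly connected, and the vertex $2$ has two outgoing edges.  By the
Perron--Frobenius theorem, its adjacency matrix has a positive left eigenvector
with eigenvalue greater than one.  Approximating by rationals and scaling, we
obtain positive integers $\lambda_j$ with $\sum_{i\to j}\lambda_i>\lambda_j$ for
all $j$.  Let
\[
\kappa=\sum_{X^jb\in G}\lambda_j\,X^jb .
\]
By~(\ref{UpDown}), the coefficients of $\eff\kappa$ are positive on $G$, and
they are nonnegative elsewhere.  The negative coefficients of $u+\eff f_0$ and
$v+\eff f_0'$ all lie in $G$.  So condition~(a) holds on both sides for
$k=r\kappa$, once the integer $r$ is large enough.

It remains to check~(b), that is, to reach all of $G$ from $u$ within $G$; the
argument for $v$ is the same.  The elements of $G$ with a given base part are
mutually reachable within $G$, because the graph above is strongly connected.
For $b\in W$, take any path from a monomial of $u$ to $Xb$.  It starts in $G$,
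and all its base parts are in $W$.  A step of this path that uses a term
$X^ib''$ of $p$ changes the base part from some $b'$ to $b'b''$.  The step
$X^2b'\leadsto X^{i+1}b'b''$ makes the same change within $G$, since
$i+1\leq J$.  Hence $Xb$ is reached within $G$, and with it every $X^jb\in G$.
\end{proof}

\begin{theorem}\label{One}
Isomorphism of polynomials is decidable, uniformly in the signature, over
signatures with one recursive sort and any number of base sorts.
\end{theorem}
\begin{proof}
Compute $h$ by division, and answer negatively if the division fails.  By the
Bounding Lemma, there are finitely many candidates for the support of a
solution.  For each of them, condition~(b) of Proposition~\ref{Criterion} is a
finite check.  Condition~(a) is a finite system of linear inequalities in the
coefficients of $k$, and its solvability in positive integers is decidable.
\end{proof}

\section*{\Large Conclusion}

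Isomorphism of generic recursive datatypes is undecidable, although it has a
complete axiomatisation by the semiring laws and the defining equations.  There
is thus no computable normal form for these types up to isomorphism.  Nor is
there a computable bound on the number of unfoldings needed to match two
isomorphic types.

\medskip
The argument rests on two observations.
\begin{itemize}
\item A datatype that absorbs a sum imposes a linear relation on the types
  added to it.  This lets equations with a single variable on the left simulate
  the steps of a machine.
\item Unfolding a list makes such a relation available at exactly the monomials
  that the list can produce.  Lists over different sets of letters therefore
  implement zero tests.
\end{itemize}

Two limits of the results should be noted.  First, we have decidability for one
recursive sort and undecidability for four; the cases of two and three are not
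settled here.  Secondly, coercions do not use recursion.  With structural
recursion and induction, a datatype $B=B+s+s'$ absorbs $s$ and $s'$ separately,
and the parity invariant is lost.  Our theorems say nothing about that coarser
notion of isomorphism.

\begin{thebibliography}{99}

\bibitem{BS}
U.~Berger and H.~Schwichtenberg.
An inverse of the evaluation functional for typed $\lambda$-calculus.
In \emph{Proc.\ LICS}, pages 203--211, 1991.

\bibitem{Blass}
A.~Blass.
Seven trees in one.
\emph{Journal of Pure and Applied Algebra}, 103:1--21, 1995.

\bibitem{BDL}
K.~Bruce, R.~Di~Cosmo, and G.~Longo.
Provable isomorphisms of types.
\emph{Mathematical Structures in Computer Science}, 2:231--247, 1992.

\bibitem{Esparza}
J.~Esparza.
Petri nets, commutative context-free grammars, and basic parallel processes.
\emph{Fundamenta Informaticae}, 31:13--25, 1997.

\bibitem{FioreNBE}
M.~Fiore.
Semantic analysis of normalisation by evaluation for typed lambda calculus.
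In \emph{Proc.\ PPDP}, pages 26--37, 2002.  Revised full version, 2022.

\bibitem{FioreIso}
M.~Fiore.
Isomorphisms of generic recursive polynomial types.
In \emph{Proc.\ POPL}, pages 77--88, 2004.

\bibitem{FDB}
M.~Fiore, R.~Di~Cosmo, and V.~Balat.
Remarks on isomorphisms in typed lambda calculi with empty and sum types.
\emph{Annals of Pure and Applied Logic}, 141:35--50, 2006.

\bibitem{FioreLeinster}
M.~Fiore and T.~Leinster.
Objects of categories as complex numbers.
\emph{Advances in Mathematics}, 190:264--277, 2005.

\bibitem{FioreSimpson}
M.~Fiore and A.~Simpson.
Lambda definability with sums via Grothendieck logical relations.
In \emph{Proc.\ TLCA}, LNCS 1581, pages 147--161, 1999.

\bibitem{Gates}
R.~Gates.
On the generic solution to $P(X)\cong X$ in distributive categories.
\emph{Journal of Pure and Applied Algebra}, 125:191--212, 1998.

\bibitem{Ilik}
D.~Ilik.
Axioms and decidability for type isomorphism in the presence of sums.
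In \emph{Proc.\ CSL-LICS}, 2014.  arXiv:1401.2567.

\bibitem{JungTiuryn}
A.~Jung and J.~Tiuryn.
A new characterization of lambda definability.
In \emph{Proc.\ TLCA}, LNCS 664, pages 245--257, 1993.

\bibitem{LMSS}
P.~Lincoln, J.~Mitchell, A.~Scedrov, and N.~Shankar.
Decision problems for propositional linear logic.
\emph{Annals of Pure and Applied Logic}, 56:239--311, 1992.

\bibitem{MayrMeyer}
E.~Mayr and A.~Meyer.
The complexity of the word problems for commutative semigroups and polynomial
ideals.
\emph{Advances in Mathematics}, 46:305--329, 1982.

\bibitem{Minsky}
M.~Minsky.
\emph{Computation: Finite and Infinite Machines}.
Prentice-Hall, 1967.

\bibitem{Schanuel}
S.~Schanuel.
Negative sets have Euler characteristic and dimension.
In \emph{Category Theory (Como, 1990)}, LNM 1488, pages 379--385, 1991.

\bibitem{Soloviev}
S.~Soloviev.
The category of finite sets and Cartesian closed categories.
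\emph{Journal of Soviet Mathematics}, 22:1387--1400, 1983.

\end{thebibliography}

\end{document}
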